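\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,epigraph,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problintro}[thmintro]{Problem}

\newcommand{\frakS}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\gate}{\mathfrak g}

\title[Local-to-global for HQC and virtual amalgams]{A local-to-global theorem for hierarchical quasiconvexity, and virtual amalgams in mapping class groups}
\author{Claude}
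\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected subset of a hierarchically hyperbolic space which is hierarchically quasiconvex at a large enough scale is undistorted, and is convex up to an optimal linear error. As a consequence, Gitik's combination theorem holds for any two hierarchically quasiconvex subgroups whose union is hierarchically quasiconvex. This includes all pairs of strongly quasiconvex subgroups.

In mapping class groups the condition on the union is also necessary, and we determine exactly which pairs of geometric subgroups virtually generate an amalgam. The resulting amalgams are undistorted. On the other hand, there are finitely many Dehn twists such that every hierarchically quasiconvex subgroup containing a power of each has finite index.
\end{abstract}

\maketitle

\epigraph{Begin at the beginning, and go on till you come to the end: then stop.}{Lewis Carroll}

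\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A local quasigeodesic of a hyperbolic space is a quasigeodesic, and a closed, connected, locally convex subset of a CAT(0) space is convex. Such principles reduce statements about arbitrarily long words to a bounded check, and lie behind many combination theorems. Here we prove one for \emph{hierarchically quasiconvex} (HQC) subsets of a \emph{hierarchically hyperbolic space} (HHS), in the sense of Behrstock, Hagen, and Sisto \cite{BHS}. We call a map from a graph \emph{$(\kappa,\lambda,R)$-locally HQC} if, on each ball of radius $R$, it is a $(\lambda,\lambda)$-quasi-isometry onto a piece of some $\kappa$-HQC subset, called a \emph{chart} (see Definition~\ref{defn:local}).

\begin{thmintro}\label{A}
Given an HHS $(X,\frakS)$, a gauge $\kappa$ and $\lambda\ge1$, there are $R_0$ and $L$ with the following property. Let $Z$ be a connected graph, let $R\ge R_0$, and let $f\colon Z\to X$ be $(\kappa,\lambda,R)$-locally HQC. Then:
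\begin{enumerate}
\item $f$ is an $(L,L)$-quasi-isometric embedding, and $f(Z)$ is a coarse Lipschitz retract of $X$;
\item every $\lambda$-hierarchy path between points $x,y\in f(Z)$ stays within distance $L+L\,d(x,y)/R$ of $f(Z)$;
\item if the charts are $Q$-strongly quasiconvex, and $R_0$ is also allowed to depend on $Q$, then $f(Z)$ is strongly quasiconvex, with a gauge depending only on $X,\kappa,\lambda,Q$.
\end{enumerate}
\end{thmintro}

A line of slope $1/R$ in $\mathbb Z^2$ shows that the error in (2) is of the right order. The boundary of a large square shows that being locally a hierarchy path would not be enough.

\subsection*{Combination without ping-pong}
Mangioni \cite{Man} studied when two HQC subgroups of a \emph{hierarchically hyperbolic group} (HHG) generate an amalgam, and when the amalgam is again convex. His theorems assume a ping-pong configuration: each element outside the intersection comes with a domain on which it has large projection, and these domains must be suitably transverse. Theorem~\ref{A} lets us replace this by a lower bound on word length, as in Gitik's theorem for hyperbolic groups \cite{Git}.

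\begin{thmintro}\label{B}
Let $A,B$ be HQC subgroups of an HHG such that $A\cup B$ is HQC, and let $C=A\cap B$. There is $N$ with the following property. If $C\le A'\le A$ and $C\le B'\le B$, and every element of $(A'\cup B')-C$ has length greater than $N$, then
$$\langle A',B'\rangle\cong A'*_CB'.$$
If $A'$ and $B'$ are finitely generated and undistorted, then so is $\langle A',B'\rangle$.

The hypothesis on $A\cup B$ always holds if $A$ and $B$ are strongly quasiconvex. In that case $\langle A',B'\rangle$ is strongly quasiconvex whenever $A'$ and $B'$ are.
\end{thmintro}

The last part extends Gitik's theorem to all strongly quasiconvex subgroups of HHGs, which is what Russell, Spriano, and Tran ask for in \cite[Question 1]{RST}. It was known for stable subgroups \cite{RSTltg}, and under the ping-pong hypotheses \cite[Theorem 5.4]{Man}. We deduce Theorem~\ref{B} from Theorem~\ref{thm:complex}, which combines any finite number of subgroups along a simple complex of groups.

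\subsection*{Virtual amalgams in mapping class groups}
Say that two subgroups $A,B$ of a group \emph{virtually amalgamate} if they have finite-index subgroups $A',B'$ for which the natural map $A'*_{A'\cap B'}B'\to\langle A',B'\rangle$ is an isomorphism. In the mapping class group $\MCG(S)$ of a finite-type surface, Theorem~\ref{B} has a converse.

\begin{thmintro}\label{C}
Let $A,B\le\MCG(S)$ be HQC subgroups whose intersection is separable in both. Then $A$ and $B$ virtually amalgamate if and only if $A\cup B$ is HQC. When they do, the amalgam can be chosen undistorted.
\end{thmintro}

Given a subsurface $U$, let $G_U$ be the \emph{geometric subgroup} of mapping classes supported in $U$. A curve is \emph{carried} by $U$ if it can be isotoped into $U$. For geometric subgroups separability is automatic, and the only obstruction is a pair of commuting twists.

\begin{thmintro}\label{D}
Let $U,V$ be any two essential subsurfaces of $S$. Exactly one of the following holds:
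\begin{itemize}
\item some curve carried by $U$ but not by $V$ is disjoint from some curve carried by $V$ but not by $U$;
\item $G_U$ and $G_V$ virtually amalgamate.
\end{itemize}
In the second case the amalgam can be chosen undistorted.
\end{thmintro}

We also produce undistorted graph products of geometric subgroups (Theorem~\ref{thm:graphprod}). One might hope to upgrade ``undistorted'' to ``HQC'' in these results, perhaps after enlarging the subgroup. This fails badly.

\begin{thmintro}\label{E}
If $S$ has genus at least $3$, there are finitely many curves on $S$ such that every HQC subgroup of $\MCG(S)$ containing a non-trivial power of the Dehn twist about each of them has finite index.
\end{thmintro}

\subsubsection*{Comparison with the literature}
The virtual amalgamation of $G_U$ and $G_V$ was proved in \cite[Theorem 3.2]{Man} when the boundaries, after removing the common multicurve $\Gamma$, are at distance at least $4$ in the curve graph of $S-\Gamma$. That result does not address distortion. Other combination theorems in $\MCG(S)$ concern Veech groups \cite{LR}, subgroups which are far apart in the curve graph \cite{Loa,Uda,ABD}, and powers of mapping classes \cite{Kob,CLM,Run}. For Kleinian and relatively hyperbolic groups, the counterparts of Theorem~\ref{B} are due to Baker--Cooper \cite{BC} and Mart\'inez-Pedroza--Sisto \cite{MS}. The closest precedents for Theorem~\ref{A} are the local-to-global theorems for Morse quasigeodesics, in HHSs \cite{RSTltg} and in symmetric spaces \cite{KLP}. These concern paths with rank-one or regular behaviour, while our charts may contain flats of any dimension.

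\subsection*{An additive distance formula}
We prove Theorem~\ref{A} by showing that the distance from a point of $X$ has coarsely only one local minimum on $Z$. For this the multiplicative error in the distance formula is fatal, so we first remove it.

\begin{thmintro}\label{F}
Every HHS has a metric, quasi-isometric to the original one, which is roughly geodesic and in which the coarse median of three points lies between any two of them up to a bounded additive error. On an HHG this metric is left-invariant.
\end{thmintro}

In the language of Chatterji and Dru\c tu \cite{CD}, the metric is \emph{roughly median}. For mapping class groups and other colourable structures, such metrics are known from work of Hagen--Petyt \cite{HP}, Petyt \cite{Pet}, and Durham--Minsky--Sisto \cite{DMS}. Our construction is direct and needs no colouring. It is an $\ell^1$ counterpart of the $\ell^\infty$ metric of Haettel--Hoda--Petyt \cite{HHP}.

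\subsection*{Towards arbitrary joins}
When the first alternative of Theorem~\ref{D} holds, we know that there is no amalgam, but we do not describe the subgroup which is generated instead. We leave the following open; compare \cite{MiMi} for relatively hyperbolic groups.

\begin{problintro}
Do any two geometric subgroups have finite-index subgroups which generate an undistorted subgroup of $\MCG(S)$?
\end{problintro}

\subsection*{Outline}
Section~\ref{sec:background} lists the facts we use about HHSs. Theorems~\ref{F}, \ref{A}, and~\ref{B} are proved in Sections~\ref{sec:metric}, \ref{sec:ltg}, and~\ref{sec:comb}, respectively. Section~\ref{sec:mcg} deals with mapping class groups.

\section{A toolkit for hierarchical hyperbolicity}\label{sec:background}
Let $(X,\frakS)$ be an HHS with metric $d$; see \cite{BHS} for the axioms. For a domain $W$, we write $d_W(a,b)$ for the diameter in $\C W$ of the union of the projections of $a$ and $b$. Here each of $a,b$ is either a point of $X$, or a domain $V$ which is transverse to $W$ or properly nested in it, and whose projection is $\rho^V_W$. With this convention $d_W$ satisfies the triangle inequality.

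A point $z$ is \emph{$r$-between} $x$ and $y$ if $d_W(x,z)+d_W(z,y)\le d_W(x,y)+r$ for all $W$. We fix $E,\nu\ge1$ so large that all projections have diameter at most $E$ and the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{Beh} If $V\pitchfork W$ and $z\in X$, then $\min\{d_V(z,W),d_W(z,V)\}\le E$.
\item\label{close} If $U,V$ are not transverse and $d_T(U,V)$ is defined, then $d_T(U,V)\le E$. (This is an axiom for nested domains, and \cite[Lemma 1.5]{DHS} for orthogonal ones.)
\item\label{real} For each $V$ there is $z\in X$ with $d_T(z,V)\le E$ whenever the latter is defined.
\item\label{links} Given $a,b\in X$ and $T\in\frakS$, there are at most $Ed_T(a,b)+E$ domains properly nested in $T$ such that every $W\sqsubsetneq T$ with $d_W(a,b)\ge E$ is nested in one of them.
\item\label{width} A set of pairwise non-transverse domains has at most $\nu$ elements \cite[Lemma 2.2]{BHS}.
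\item\label{DF} For each $s\ge E$, the sum of those $d_W(x,y)$ which are at least $s$ equals $d(x,y)$, up to multiplicative and additive errors depending on $s$ \cite[Theorem 4.5]{BHS}.
\item\label{med} Any $x,y,z$ have a \emph{median} $\mu(x,y,z)$, which is $E$-between each two of them \cite[Section 7]{BHS}.
\end{enumerate}
A \emph{$\lambda$-hierarchy path} is a $(\lambda,\lambda)$-quasigeodesic which projects to an unparameterised $(\lambda,\lambda)$-quasigeodesic in every $\C W$. Any two points are joined by a uniform hierarchy path \cite[Theorem 4.4]{BHS}. By the Morse lemma, of three points in order on a $\lambda$-hierarchy path, the second is $r$-between the others for some $r=r(\lambda)$. If $z$ is $r$-between $x$ and $y$, then \ref{med} gives $d_W(z,\mu(x,y,z))\le r/2+E$ for all $W$. So $d(z,\mu(x,y,z))$ is bounded in terms of $r$, by \ref{DF}.

\begin{defn}
A subset $Y\subseteq X$ is \emph{$\kappa$-HQC} if each $\pi_W(Y)$ is $\kappa(0)$-quasiconvex, and every point whose projections are all $s$-close to those of $Y$ is $\kappa(s)$-close to $Y$. It is \emph{$Q$-strongly quasiconvex} if every $(\lambda,\lambda)$-quasigeodesic with endpoints on $Y$ stays $Q(\lambda)$-close to $Y$.
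\end{defn}

\begin{lem}[{\cite[Section 5]{RST}}]\label{lem:hqc}
The following are quantitatively equivalent: $Y$ is HQC; for each $\lambda$, the $\lambda$-hierarchy paths with endpoints on $Y$ stay boundedly close to $Y$; the points $\mu(x,y,z)$ with $x,y\in Y$ and $z\in X$ are boundedly close to $Y$. In particular, strongly quasiconvex sets are HQC.
\end{lem}

An HHG is always given a word metric, and left translations preserve its hierarchical structure.

\begin{lem}[{\cite[Lemma 4.5]{HW}}]\label{lem:HW}
Let $A,B$ be subgroups of a finitely generated group. For each $s$ there is $\theta(s)$ such that $N_s(A)\cap N_s(B)\subseteq N_{\theta(s)}(A\cap B)$.
\end{lem}

By the last two lemmas, an intersection of two HQC subgroups is HQC.

\section{Removing the multiplicative error}\label{sec:metric}
Given a metric $\ell$, let $I_r(x,y)=\{z\mid \ell(x,z)+\ell(z,y)\le \ell(x,y)+r\}$. A \emph{$\delta$-rough geodesic} from $x$ to $y$ is a map $\gamma\colon[0,\ell(x,y)]\to X$ with these endpoints such that $\ell(\gamma(s),\gamma(t))$ and $|s-t|$ differ by at most $\delta$. The precise form of Theorem~\ref{F} is the following.

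\begin{thm}\label{thm:metric}
There are a metric $\ell$ on $X$ and a constant $\delta$ such that:
\begin{enumerate}
\item the identity $(X,d)\to(X,\ell)$ is a quasi-isometry, and $\ell$ is invariant under bijections preserving the hierarchical structure;
\item $\mu(x,y,z)\in I_\delta(x,y)\cap I_\delta(y,z)\cap I_\delta(z,x)$ for all $x,y,z$;
\item a point which is $r$-between $x$ and $y$ lies in $I_{r'}(x,y)$, where $r'$ depends only on $r$, and conversely;
\item any two points are joined by a $\delta$-rough geodesic.
\end{enumerate}
\end{thm}

\begin{rem}[Outline]
Moving $y$ slightly can change $d_W(x,y)$ by a bounded amount in very many domains at once. To prevent this, we measure the contribution of $W$ between the neighbouring relevant domains, rather than between $x$ and $y$. The idea of stabilising projections in this way goes back to Bestvina, Bromberg, and Fujiwara \cite{BBF}. We then optimise over the set of domains to be counted.
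\end{rem}

\subsection{Relevant domains}
Let $\Rel(x,y)$ be the finite set of domains $W$ with $d_W(x,y)\ge10E$. For transverse $V,W\in\Rel(x,y)$, write $V<W$ if $d_V(y,W)\le E$ and $d_W(x,V)\le E$. By \ref{Beh}, exactly one of $V<W$ and $W<V$ holds. This is a partial order \cite[Proposition 2.8]{BHS}, whose antichains have at most $\nu$ elements by \ref{width}. It is determined by $x$ alone, since $V<W$ if and only if $d_V(x,W)>E$, and likewise by $y$ alone. Moreover, \ref{Beh} shows that, for every $z\in X$,
\begin{equation}\label{eq:cut}
V<W\quad\Longrightarrow\quad d_V(z,y)\le2E\ \text{ or }\ d_W(x,z)\le2E.
\end{equation}
The next lemma is a relative of the passing-up arguments in \cite{BHS,Dur}.

\begin{lem}[No long staircases]\label{lem:stair}
There is $n_0$ with the following property. Let $W_1<\dots<W_n$ in $\Rel(x,y)$, and let $V_1,\dots,V_n$ be domains such that $V_i$ is transverse to $W_i$, but not to $W_j$ for any $j>i$. Then $n\le n_0$.
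\end{lem}

\begin{proof}
Suppose that $n\ge4$ and all $W_j$ are nested in a domain $T$; as they are pairwise transverse, the nesting is proper. Since $V_1\pitchfork W_1$, the domain $V_1$ neither contains $T$ nor is orthogonal to it, so $\rho^{V_1}_T$ is defined. By \ref{close}, $d_T(W_2,W_n)\le 2E$. Let $a,b$ be the points given by \ref{real} for $W_2$ and $W_n$, so that $d_T(a,b)\le4E$. For $2<j<n$ we have $d_{W_j}(a,x)\le2E$ and $d_{W_j}(b,y)\le2E$, whence $d_{W_j}(a,b)\ge6E$.

By \ref{links}, at least $(n-3)/(4E^2+E)$ of the $W_j$ are nested in one domain properly nested in $T$. The hypothesis passes to subsequences, so we can iterate, starting from the maximal domain. Finite complexity bounds the number of iterations, and therefore $n$.
\end{proof}

\subsection{The metric}
Let $\V\subseteq\Rel(x,y)$ and $W\in\V$. The \emph{predecessors} of $W$ are the elements immediately below it in $\V$, or the point $x$ if $W$ is minimal. Its \emph{successors} are the elements immediately above it, or the point $y$ if it is maximal. The \emph{weight} $w_\V(W)$ is the maximum of $d_W(a,b)$ over all predecessors $a$ and successors $b$. Note that
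\begin{equation}\label{eq:weight}
|w_\V(W)-d_W(x,y)|\le2E.
\end{equation}
Put $K=(8\nu+100)E$, and define
$$s_{x,y}(\V)=\sum_{W\in\V}\big(w_\V(W)-K\big),\qquad h(x,y)=\max_{\V\subseteq\Rel(x,y)}s_{x,y}(\V).$$
The function $h$ is non-negative and symmetric. It is at most $\sum_{W\in\Rel(x,y)}d_W(x,y)$, and at least half the sum of those $d_W(x,y)$ which exceed $2K+4E$. By \ref{DF}, it agrees with $d$ up to multiplicative and additive errors.

\begin{claim}\label{claim:optimal}
If $\V$ attains the maximum, then $d_W(x,y)\ge98E$ for all $W\in\V$.
\end{claim}
\begin{proof}
Deleting $W$ from $\V$ affects only the weights of its predecessors and successors. There are at most $2\nu$ of these, and each weight changes by at most $4E$, by \eqref{eq:weight}. Maximality gives $d_W(x,y)+2E-K+8\nu E\ge0$.
\end{proof}

\begin{claim}\label{claim:cut}
Let $\V=\V_1\cup\V_2\subseteq\Rel(x,y)$, where $\V_1\subseteq\Rel(x,z)$ and $\V_2\subseteq\Rel(z,y)$. With at most $n_1=2\nu(n_0+1)$ exceptions, each $W\in\V$ lies in exactly one $\V_i$ and has the same weight there as in $\V$.
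\end{claim}
\begin{proof}
The orders on $\V_1$ and $\V_2$ are the restrictions of that on $\V$, since they are determined by $x$ and by $y$. By \eqref{eq:cut}, no element of $\V_2$ is below an element of $\V_1$. Hence $\V_1$ is closed downwards in $\V$. Suppose that $W\in\V_1$ is not maximal in $\V_1$, and that all its successors in $\V$ lie in $\V_1$. Then $W\notin\V_2$, and $W$ has the same predecessors and successors in $\V_1$ as in $\V$.

At most $\nu$ elements of $\V_1$ are maximal. Now let $W_1<\dots<W_n$ be elements of $\V_1$ with successors $V_i\in\V-\V_1$. For $j>i$ we cannot have $V_i<W_j$, as $\V_1$ is closed downwards. Nor can we have $W_j<V_i$, as $V_i$ is immediately above $W_i$. So $V_i$ is not transverse to $W_j$, and $n\le n_0$ by Lemma~\ref{lem:stair}. A poset with chains of size at most $n_0$ and antichains of size at most $\nu$ has at most $\nu n_0$ elements. Thus $\V_1$ contributes at most $\nu(n_0+1)$ exceptions, and $\V_2$ is symmetric.
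\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $x,y,z$ be arbitrary and let $\V$ be optimal for $(x,y)$. By Claim~\ref{claim:optimal}, the sets $\V_1=\V\cap\Rel(x,z)$ and $\V_2=\V\cap\Rel(z,y)$ cover $\V$. By \eqref{eq:weight}, the term of any $W$ in $s_{x,y}(\V)$ exceeds the sum of its terms in $s_{x,z}(\V_1)$ and $s_{z,y}(\V_2)$ by at most $K+14E$. With $c_0=n_1(K+14E)$, Claim~\ref{claim:cut} gives
$$h(x,y)\le h(x,z)+h(z,y)+c_0.$$
So we obtain a metric satisfying (1) by setting $\ell(x,y)=h(x,y)+c_0$ for $x\ne y$.

Next suppose that $z$ is $E$-between $x$ and $y$, and let $\V_1,\V_2$ be optimal for $(x,z)$ and $(z,y)$. Their union $\V$ lies in $\Rel(x,y)$, by Claim~\ref{claim:optimal}. The terms of any $W$ in $s_{x,z}(\V_1)$ and $s_{z,y}(\V_2)$ add up to at most its term in $s_{x,y}(\V)$ plus $7E$. By Claim~\ref{claim:cut},
$$h(x,z)+h(z,y)\le h(x,y)+7En_1.$$
Together with \ref{med}, this proves (2). Applying (2) to the three pairs gives
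\begin{equation}\label{eq:gromov}
\big|\ell(x,z)+\ell(z,y)-\ell(x,y)-2\ell(z,\mu(x,y,z))\big|\le3\delta.
\end{equation}
Both conditions in (3) therefore say that $z$ is close to $\mu(x,y,z)$, and (3) follows.

Finally, if $u$ precedes $v$ on a uniform hierarchy path from $x$ to $y$, then by (3) $\ell(u,v)$ equals $\ell(x,v)-\ell(x,u)$ up to a bounded error. The path has bounded steps, so reparameterising it by $\ell(x,\cdot)$ gives (4), after increasing $\delta$.
\end{proof}

\subsection{Gates}
Until the end of Section~\ref{sec:ltg}, distances in $X$ are measured with $\ell$ unless otherwise stated. We write $a\approx b$ for $|a-b|=O(1)$, where $O(1)$ depends only on $X$ and on the gauges and constants in the hypotheses. We say that $z$ is \emph{between} $x$ and $y$ if $z\in I_{O(1)}(x,y)$. For $p\in X$ and $Y\subseteq X$, let $\gate_Y(p)$ be a point of $Y$ at distance at most $\ell(p,Y)+1$ from $p$.

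\begin{lem}\label{lem:gate}
Let $Y$ be $\kappa$-HQC. A point between two points of $Y$ is $O(1)$-close to $Y$. Moreover, if $g=\gate_Y(p)$ and $v$ is between $p$ and $g$, then
$$\ell(v,y)\approx\ell(v,g)+\ell(g,y)\quad\text{for all }y\in Y.$$
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:gromov} and Lemma~\ref{lem:hqc}. The point $\mu(p,g,y)$ is close to $Y$ and is between $p$ and $g$, so it is $O(1)$-close to $g$. This proves the formula for $v=p$. In general, $\ell(v,y)\ge\ell(p,y)-\ell(p,v)\approx\ell(v,g)+\ell(g,y)$.
\end{proof}

The following is a version, for the metric $\ell$, of the contraction property in \cite[Theorem 6.3]{RST}.

\begin{lem}\label{lem:contract}
If $Y$ is $Q$-strongly quasiconvex, there is $D=O(1)$ such that $\ell(p,p')\le\ell(p,Y)-D$ implies $\ell(\gate_Y(p),\gate_Y(p'))\le D$.
\end{lem}
\begin{proof}
Let $g,g'$ be the two gates, and set $w=\ell(g,g')$ and $a=\mu(p,p',g)$. Then $\ell(a,g)\ge\ell(p,Y)-\ell(p,p')-O(1)$, so it suffices to bound $k=\min\{\ell(a,g),w\}$.

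Let $u$ be the point at parameter $k$ on a rough geodesic from $g$ to $a$. It is between $g$ and $p$, and between $g$ and $p'$. By Lemma~\ref{lem:gate},
$$\ell(u,Y)\approx k,\qquad \ell(u,g')\approx k+w,\qquad \ell(p',u)\approx\ell(p',g')+w-k.$$
For $u'=\mu(u,p',g')$, these equations and \eqref{eq:gromov} give $\ell(u',g')\approx k$, and so $\ell(u,u')\approx w$. Lemma~\ref{lem:gate} also gives $\ell(u',g)\approx k+w$.

Consider the concatenation of rough geodesics $[g,u]$, $[u,u']$, $[u',g']$. The first two segments together form a rough geodesic, as do the last two. For $v\in[g,u]$ and $v'\in[u',g']$ we have $\ell(v,g')\approx\ell(v,g)+w$ and $\ell(v',g)\approx\ell(v',g')+w$. Adding these and using the triangle inequality gives $\ell(v,v')\ge w-O(1)$. The total length is at most $3w+O(1)$, so the concatenation is a uniform quasigeodesic with endpoints on $Y$. It passes through $u$, and hence $k=O(1)$.
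\end{proof}

\section{From local to global}\label{sec:ltg}
We identify a connected graph $Z$ with its vertex set, and write $|zw|$ for the path metric.

\begin{defn}\label{defn:local}
A map $f\colon Z\to(X,d)$ is \emph{$(\kappa,\lambda,R)$-locally HQC} if each $z\in Z$ has a $\kappa$-HQC \emph{chart} $Y_z\subseteq X$ such that:
\begin{itemize}
\item $f$ restricts to a $(\lambda,\lambda)$-quasi-isometric embedding $B(z,R)\to Y_z$;
\item each point of $Y_z$ within distance $R/\lambda$ of $f(z)$ is $\lambda$-close to $f(B(z,R))$.
\end{itemize}
\end{defn}

\begin{rem}[Outline]
Fix $p\in X$. Within a chart, the distance from $p$ can be decreased by moving towards the gate, and its sublevel sets are coarsely connected. So a path joining two local minima can always be pushed down, unless it is trapped near one of them. This is a coarse form of Newman's lemma \cite{New}.
\end{rem}

We now prove Theorem~\ref{A}. The quantities $O(1)$ do not depend on $R$, and we take $R$ large compared with the finitely many which occur. We abbreviate $\ell(f(z),f(w))$ to $\ell(z,w)$. Note that $f$ is Lipschitz, and that $\ell(\cdot,\cdot)$ is comparable to the metric of $Z$ on each ball of radius $R$.

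By Definition~\ref{defn:local}, there is $\epsilon=\epsilon(X,\lambda)>0$ such that the following holds for $r=\epsilon R$. If $u\in X$ satisfies $\ell(u,Y_z)=O(1)$ and $\ell(u,f(z))\le10r$, then $u$ is $O(1)$-close to the image of a vertex of $B(z,R/2)$. We call such a vertex a \emph{lift} of $u$.

\begin{notation}
Fix $p\in X$, and set
$$\phi(z)=\ell(p,f(z)),\qquad \Delta(z)=\phi(z)-\ell(p,Y_z)\ge0.$$
By Lemma~\ref{lem:gate}, $\Delta(z)\approx\ell(f(z),\gate_{Y_z}(p))$.
\end{notation}

\begin{claim}\label{claim:local}
There is $c=O(1)$ such that, for every $z\in Z$:
\begin{enumerate}[label=(\alph*)]
\item if $0\le t\le\min\{\Delta(z),r\}$, there is $z'\in B(z,R/2)$ with $\ell(z,z')\le t+c$ and $\phi(z')\le\phi(z)-t+c$;
\item $\phi(w)\ge\phi(z)-2\Delta(z)+\ell(z,w)-c$ for all $w\in B(z,R)$;
\item any $a,b\in B(z,R)$ with $\ell(z,a),\ell(z,b)\le r$ are joined by an edge path on which $\phi\le\max\{\phi(a),\phi(b)\}+c$.
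\end{enumerate}
\end{claim}
\begin{proof}
Let $g=\gate_{Y_z}(p)$. For (a), take the point $u$ at parameter $\min\{t,\ell(f(z),g)\}$ on a rough geodesic from $f(z)$ to $g$. By Lemma~\ref{lem:gate} it is close to $Y_z$, and $\ell(p,u)\le\ell(p,g)+\ell(g,u)\approx\phi(z)-t$. Let $z'$ be a lift of $u$.

For (b), the same lemma gives $\phi(w)\approx\ell(p,Y_z)+\ell(g,f(w))$, and we have $\ell(g,f(w))\ge\ell(z,w)-\Delta(z)-O(1)$.

For (c), let $m=\mu(f(a),f(b),p)$. A point $u$ on a rough geodesic from $f(a)$ to $m$ is between $f(a)$ and $f(b)$. So it is close to $Y_z$ and within $3r+O(1)$ of $f(z)$, and it has a lift. Also
$$\ell(p,u)\le\ell(p,m)+\ell(m,f(a))+O(1)\approx\phi(a).$$
The same applies to a rough geodesic from $m$ to $f(b)$. Sample both at unit steps, lift the samples, and join consecutive lifts by geodesics of $Z$. These geodesics have length $O(1)$.
\end{proof}

Put $t_0=2c+2$, and call $z$ a \emph{sink} if $\Delta(z)\le t_0$. If $z$ is not a sink, (a) provides a vertex $z^\downarrow$ with $|zz^\downarrow|=O(1)$ and
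\begin{equation}\label{eq:down}
\phi(z^\downarrow)\le\phi(z)-c-2.
\end{equation}

\begin{claim}\label{claim:unique}
Any two sinks are at distance $O(1)$ in $Z$.
\end{claim}
\begin{proof}
Join them by an edge path such that the maximum $H$ of $\phi$ on it is within $1$ of the infimum over all such paths. We first show that the path contains a sink $v$ with $\phi(v)\ge H-t_0$.

If not, replace each vertex $v$ of the path with $\phi(v)\ge H-t_0$ by $v^\downarrow$. The endpoints are sinks, so they are unchanged. On the new sequence of vertices $\phi\le H-c-2$, by \eqref{eq:down}. Two consecutive terms are $O(1)$-close to one old vertex, so by (c) they are joined by a path on which $\phi\le H-2$. This contradicts the choice of $H$.

So $\phi\le\phi(v)+t_0$ along the path, for a sink $v$ on it. By (b), each vertex $w$ of the path in $B(v,R)$ satisfies $\ell(v,w)\le3t_0+c$, and hence $|vw|=O(1)$. As $R$ is larger than this bound, the path cannot leave $B(v,R)$. Thus both endpoints are $O(1)$-close to $v$.
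\end{proof}

\begin{claim}\label{claim:last}
If $\Delta(z)\le r$, then the vertex $z'$ given by (a) for $t=\Delta(z)$ is a sink.
\end{claim}
\begin{proof}
We have $\phi(z')\le\ell(p,Y_z)+c$. If $z'$ were not a sink, then $(z')^\downarrow$ would lie in $B(z,R)$, so its image would lie in $Y_z$. But $\phi((z')^\downarrow)<\ell(p,Y_z)$ by \eqref{eq:down}.
\end{proof}

In particular sinks exist: starting from any $z$, apply (a) with $t=r$ as long as $\Delta>r$, and then apply Claim~\ref{claim:last}. Choose a sink $\Pi(p)$.

Each step of this descent, except the last, has $\ell$-length at most $r+c$ and lowers $\phi$ by at least $r-c$. The $\ell$-length of the last step exceeds the drop in $\phi$ by at most $2c$. Each step takes place within a chart, and the descent ends $O(1)$-close to $\Pi(p)$ by Claim~\ref{claim:unique}. So there are $\eta=O(1)/R$ and $D=O(1)$ such that, for all $z\in Z$,
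\begin{align}
\ell(z,\Pi(p))&\le(1+\eta)\big(\phi(z)-\phi(\Pi(p))\big)+O(1),\label{eq:descent1}\\
|z\,\Pi(p)|&\le D\big(\phi(z)-\phi(\Pi(p))\big)+O(1).\label{eq:descent2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) If $p=f(y)$, then $y$ is a sink, so $|y\,\Pi(f(y))|=O(1)$. By \eqref{eq:descent2}, $|zy|\le D\ell(z,y)+O(1)$ for all $z$. Hence $f$ is a quasi-isometric embedding.

Now write \eqref{eq:descent2} for $p$ and $z=\Pi(p')$, and again with $p$ and $p'$ exchanged. Adding the two inequalities gives $|\Pi(p)\Pi(p')|\le D\ell(p,p')+O(1)$. So $f\circ\Pi$ is a coarse Lipschitz retraction onto $f(Z)$.

(2) Let $p$ lie on a $\lambda$-hierarchy path from $f(x)$ to $f(y)$, where $x,y\in Z$. Then $\phi(x)+\phi(y)\approx\ell(x,y)$ by Theorem~\ref{thm:metric}. Adding \eqref{eq:descent1} for $x$ and for $y$, we get
$$\ell(x,y)\le(1+\eta)\big(\ell(x,y)-2\phi(\Pi(p))\big)+O(1).$$
Hence $2\phi(\Pi(p))\le\eta\,\ell(x,y)+O(1)$.

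(3) Let $v=\Pi(p)$. As $v$ is a sink, $f(v)$ is $O(1)$-close to $\gate_{Y_v}(p)$, and $\ell(p,Y_v)\ge\ell(p,f(Z))-t_0$. Suppose that $\ell(p,p')\le\ell(p,f(Z))-D'$, for a sufficiently large $D'=O(1)$. By Lemma~\ref{lem:contract}, $f(v)$ is also $O(1)$-close to $\gate_{Y_v}(p')$. Applying Claims~\ref{claim:last} and~\ref{claim:unique} to $p'$ gives $|\Pi(p)\Pi(p')|=O(1)$. So the retraction $f\circ\Pi$ is uniformly contracting. Contracting subsets of a quasigeodesic space are strongly quasiconvex, quantitatively \cite[Section 3]{RST}.
\end{proof}

\section{A combination theorem for complexes of subgroups}\label{sec:comb}
Let $G$ be an HHG, and let $\A$ be a finite family of subgroups which is closed under intersection. Set $\Omega=\bigcup_{A\in\A}A$.

\begin{defn}
A \emph{system} is a choice of subgroups $K_A\le A$, for $A\in\A$, such that $K_A\cap B=K_B$ whenever $B\le A$. It is \emph{$N$-deep} if, for all $B,B'\le A$ in $\A$ and all $k\in K_A$,
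$$d(kB,B')\le N\quad\Longrightarrow\quad k\in K_{B'}K_B.$$
We denote by $\widehat K$ the colimit of the groups $K_A$ along their inclusions, and by $\iota\colon\widehat K\to G$ the natural homomorphism.
\end{defn}

\begin{thm}\label{thm:complex}
Suppose that $\Omega$ is HQC. There is $N$ such that, for every $N$-deep system, $\iota$ is injective. If each $K_A$ has finite index in $A$, then $J=\iota(\widehat K)$ is finitely generated and undistorted. If $\Omega$ is strongly quasiconvex, then so is $J\Omega$.
\end{thm}

\begin{proof}
Let $\Omega$ be $\kappa$-HQC. By Lemma~\ref{lem:hqc} there are $\lambda\ge r_0\ge1$ such that, if we join points of $\Omega$ at distance at most $r_0$, we get a connected graph whose path metric is at most $\lambda d$. Let $R_0,L$ be given by Theorem~\ref{A}, allowing for the strong quasiconvexity gauge of $\Omega$ if there is one. Set $R=\max\{R_0,L^2\}$. Fix an increasing function $\theta$ for which Lemma~\ref{lem:HW} holds for all pairs in $\A$.

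We use the development of the system, as in \cite[Chapter II.12]{BH}. Let $Z$ be the quotient of $\widehat K\times\Omega$ by the \emph{moves}
$$(j,\omega)\sim(jk^{-1},k\omega)\qquad(A\in\A,\ \omega\in A,\ k\in K_A).$$
Join $[j,\omega]$ to $[j,\omega']$ whenever $\omega,\omega'$ are adjacent in $\Omega$. The graph $Z$ is connected, since $[jk,1]=[j,k]$ for $k\in K_A$. The group $\widehat K$ acts on it, and $f[j,\omega]=\iota(j)\omega$ defines an equivariant map $f\colon Z\to G$.

Call $\omega_0\in\Omega$ \emph{$s$-regular} if the following holds for all $A,A'\in\A$:
$$\omega\in A,\quad d(\omega,\omega_0)\le s,\quad k\in K_A,\quad d(k\omega,A')\le r_0\quad\Longrightarrow\quad k\in K_{A'}.$$

\begin{claim}\label{claim:regular}
Let $\omega_0$ be $s$-regular, and let $\omega\in\Omega$ with $d(\omega,\omega_0)\le s$. The representatives of $[j,\omega]$ are the pairs $(jk^{-1},k\omega)$ with $\omega\in A$ and $k\in K_A$ for some $A$. Its neighbours are the vertices $[j,\omega']$ with $\omega'$ adjacent to $\omega$.
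\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:regular}]
Take such a pair. If $k\omega\in A'$, then $k\in K_{A'}$ and $\omega\in A'$. So a further move by $k'\in K_{A'}$ produces the pair associated to $k'k\in K_{A'}$, which proves the first assertion. If $\omega'\in A'$ is adjacent to $k\omega$, then again $k\in K_{A'}$. Hence $[jk^{-1},\omega']=[j,k^{-1}\omega']$, and $k^{-1}\omega'$ is adjacent to $\omega$.
\end{proof}

\begin{claim}\label{claim:descend}
Suppose that $\omega_0\in B\in\A$ is not $s$-regular, and that $N\ge s+\theta(r_0)$. Then $[j,\omega_0]$ is within distance $\psi(s)=\lambda\theta(s+\theta(r_0))$ of a vertex $[j',\omega_1]$, where $\omega_1$ lies in a member of $\A$ properly contained in $B$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:descend}]
Let $A,A',\omega,k$ witness the failure of regularity. If $B\not\le A$, then $\omega_0$ is $\theta(s)$-close to $A\cap B$, and we are done.

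Otherwise set $B'=A\cap A'$. We have $d(k\omega,B')\le\theta(r_0)$, so $d(k\omega_0,B')\le s+\theta(r_0)\le N$. By depth, $k=b'b$ with $b'\in K_{B'}$ and $b\in K_B$. As $k\notin K_{A'}$, we cannot have $B\le B'$. Now $b\omega_0\in B$ and $d(b\omega_0,B')=d(k\omega_0,B')$, so $b\omega_0$ is $\theta(s+\theta(r_0))$-close to $B\cap B'$. Since $[j,\omega_0]=[jb^{-1},b\omega_0]$, the claim follows.
\end{proof}

Define $u_0=0$, $s_i=r_0(R+u_i)$, and $u_{i+1}=u_i+\psi(s_i)$. Set $N=s_{|\A|}+\theta(r_0)$. Let $z\in Z$. Claim~\ref{claim:descend} can be applied fewer than $|\A|$ times in succession. So, for some $i<|\A|$, the vertex $z$ is within distance $u_i$ of some $[j,\omega_0]$ with $\omega_0$ $s_i$-regular. By Claim~\ref{claim:regular} and induction on the radius, the ball of radius $R+u_i$ about $[j,\omega_0]$ lies in $[j,\Omega]$. In particular
\begin{equation}\label{eq:ball}
B(z,R)\subseteq[j,\Omega].
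\end{equation}
On $[j,\Omega]$ the map $f$ is a bijection onto $\iota(j)\Omega$. It is $r_0$-Lipschitz, and its inverse is $\lambda$-Lipschitz. Therefore $f$ is $(\kappa,\lambda,R)$-locally HQC, with charts $\iota(j)\Omega$.

By Theorem~\ref{A}, $f$ is an $(L,L)$-quasi-isometric embedding. Two vertices with the same image are then at distance at most $L^2\le R$, so they coincide by \eqref{eq:ball}. Thus $f$ is injective.

Suppose that $\iota(j)=1$, so that $[j,1]=[1,1]$. The identity lies in the smallest member of $\A$, so it is $s_0$-regular by Claim~\ref{claim:descend}. Claim~\ref{claim:regular} gives $(j,1)=(k^{-1},k)$ with $k$ in some $K_A$, and hence $j=1$.

If all indices are finite, then $J$ acts freely and cocompactly on the locally finite graph $Z$, so it is finitely generated and undistorted by the Milnor--\v Svarc lemma. The last assertion is Theorem~\ref{A}(3), since $f(Z)=J\Omega$.
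\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
First, if $A$ and $B$ are strongly quasiconvex then so is $A\cup B$. Indeed, let $\gamma$ be a quasigeodesic from $A$ to $B$, and let $q$ be a point of $\gamma$ nearest to $1$. A geodesic from $1$ to $q$, followed by either half of $\gamma$, is a uniform quasigeodesic with both endpoints in $A$ or both in $B$.

Apply Theorem~\ref{thm:complex} to $\A=\{A,B,C\}$ and the system $A',B',C$, whose colimit is $A'*_CB'$. The only non-trivial instance of depth is $d(kC,C)\le N$. In that case $CkC$ contains an element of length at most $N$, so $k\in C$. Hence $J=\langle A',B'\rangle$ is the amalgam.

Keep the notation of the previous proof, and identify $\widehat K$ with $J$. Call a vertex of $Z$ \emph{shallow} if it has a representative $(j,\omega)$ with $d(\omega,C)\le\theta(r_0)$. Its image is then $\theta(r_0)$-close to $J$.

Let $\omega\in A$. A sequence of moves starting at $(j,\omega)$ can only use elements of $A'$ until its second coordinate lies in $C$. So if $[j,\omega]$ is shallow, then $d(\omega,A')\le\theta(r_0)$. If it is not shallow, then all its representatives are $(jk^{-1},k\omega)$ with $k\in A'$ and $d(k\omega,B)>r_0$, and all its neighbours lie in $[j,A]$. The same holds for $B$. Therefore every edge path between shallow vertices is a concatenation of:
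\begin{itemize}
\item edges whose endpoints are both shallow;
\item subpaths which map into a coset $jA$ with endpoints $\theta(r_0)$-close to $jA'$, or into a coset $jB$ with endpoints $\theta(r_0)$-close to $jB'$, where $j\in J$.
\end{itemize}
If $A',B'$ are undistorted, apply this to a geodesic of $Z$ from $[1,1]$ to $[j,1]$. Each piece contributes to the word length of $j$ in $J$ at most a constant times its own length. As $f$ is a quasi-isometric embedding, $J$ is undistorted.

Finally, suppose that $A,B,A',B'$ are strongly quasiconvex. A quasigeodesic with endpoints in $J$ stays close to $J\Omega$, so it is at bounded Hausdorff distance from the image of a quasigeodesic edge path in $Z$. Each piece of that path stays close to $J$, by the strong quasiconvexity of $A'$ and $B'$.
\end{proof}

\section{Amalgams in mapping class groups}\label{sec:mcg}
\subsection{Notation and setting}
Let $S$ be a connected, oriented, finite-type surface without boundary, and let $G=\MCG(S)$ be its orientation-preserving mapping class group, with the usual HHG structure \cite{MM}, \cite[Section 11]{BHS}. By a domain we now mean a connected essential subsurface other than a pair of pants; the remaining elements of the index set have uniformly bounded coordinate spaces and play no role. A domain is \emph{carried} by $U$ if it can be isotoped into $U$. In particular, $U$ carries the annuli about its boundary curves. We use three standard facts.
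\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The subgroup $G_U$ is HQC. The set $\pi_W(G_U)$ is coarsely dense in $\C W$ if $W$ is carried by $U$, and bounded otherwise, with constants depending only on $U$. This is the description of product regions in \cite{MM,BKMM}.
\item\label{S2} If $H\le G$ is HQC, there is $t$ such that the domains $W$ with $\diam\pi_W(H)>t$ lie in finitely many $H$-orbits. Indeed, by the large link lemma \cite[Lemma 6.2]{MM}, some hierarchy path with endpoints in $H$ passes through a marking containing $\partial W$, and this marking is uniformly close to the orbit of $H$.
\item\label{S3} The group $G$ is residually finite \cite{Gro}, and each $G_U$ is separable \cite[Theorem 1.5]{LM}.
\end{enumerate}

\begin{lem}\label{lem:support}
If $H\le G$ is HQC and $W$ is a domain, then $\pi_W(H)$ and $\pi_W(H\cap G_W)$ are at finite Hausdorff distance.
\end{lem}
\begin{proof}
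Given $h\in H$, use \ref{S1} to choose $g\in G_W$ with $d_W(g,h)$ bounded independently of $h$. Then $x=\mu(1,h,g)$ has $d_W(x,h)$ bounded. By Lemma~\ref{lem:hqc}, $x$ is boundedly close to both $H$ and $G_W$. By Lemma~\ref{lem:HW}, it is boundedly close to $H\cap G_W$.
\end{proof}

\subsection{The results}
\begin{proof}[Proof of Theorem~\ref{C}]
Let $C=A\cap B$. Suppose that $A\cup B$ is HQC. By separability, there are finite-index subgroups of $A$ and $B$ which contain $C$ and no other element of length at most $N$. Theorem~\ref{B} applies to them.

For the converse, let $e_A(W)$ be the Hausdorff distance between $\pi_W(A)$ and $\pi_W(C)$. We claim that the finite values of $e_A$ are bounded. Take $t$ as in \ref{S2} for both $A$ and $C$. The function $e_A$ is $C$-invariant, so it takes finitely many values on the domains with $\diam\pi_W(C)>t$. For any other $W$ with $e_A(W)<\infty$, the set $\pi_W(A)$ is bounded and $e_A(W)\le\diam\pi_W(A)$. This diameter is $A$-invariant, so it takes only finitely many values above $t$. This proves the claim, and the same holds for $e_B$.

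Now suppose that $A\cup B$ is not HQC. By \cite[Theorem 4.13 and Lemma 4.9]{Man}, $A$ and $B$ fail to \emph{fill all squares}: for every $T$ there are orthogonal domains $U,V$ with $e_A(U)>T$ and $e_B(V)>T$. By the claim, there are disjoint $U,V$ with $e_A(U)=e_B(V)=\infty$.

Let $A'\le A$ and $B'\le B$ have finite index. By Lemma~\ref{lem:support}, $\pi_U(A'\cap G_U)$ is at finite Hausdorff distance from $\pi_U(A)$. So there is $a\in(A'\cap G_U)-C$, and likewise there is $b\in(B'\cap G_V)-C$. These elements commute in $G$, while their commutator is a reduced word of length four in $A'*_{A'\cap B'}B'$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Given subsurfaces $U,V$, there is $t$ with the following property. Let $W$ be a domain carried by $U$ but not by $V$, and let $W'$ be a domain carried by $V$ but not by $U$. If $d_W(1,x)>t$ and $d_{W'}(1,x)>t$ for some $x\in G$, then $W$ and $W'$ are disjoint.
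\end{lem}
\begin{proof}
Neither domain is nested in the other. Suppose that they are transverse. By \ref{S1} there is $b\in G_V$ with $d_{W'}(b,W)>E$, so that $d_W(b,W')\le E$. As $\pi_W(G_V)$ is bounded, $d_W(1,W')$ is bounded in terms of $V$. Symmetrically, $d_{W'}(1,W)$ is bounded in terms of $U$. For large $t$, the point $x$ then violates \ref{Beh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $\alpha,\beta$ are disjoint curves as in the first alternative. Any finite-index subgroups of $G_U$ and $G_V$ contain non-trivial powers of the twists $T_\alpha$ and $T_\beta$, respectively. These powers commute, and neither lies in $G_U\cap G_V$ by \ref{S1}. So there is no virtual amalgam.

Otherwise, by Theorem~\ref{C} and \ref{S3}, it suffices to show that $\Omega=G_U\cup G_V$ is HQC. Each projection of $\Omega$ is uniformly bounded or uniformly coarsely dense, hence quasiconvex. Suppose that all projections of $x$ are $s$-close to those of $\Omega$. Call $W$ \emph{large} if $d_W(1,x)>t'$, where $t'$ is large compared with $s$ and with the constants in \ref{S1} and Lemma~\ref{lem:disjoint}. Every large domain is carried by $U$ or by $V$.

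If all large domains are carried by $U$, then all projections of $x$ are boundedly close to those of $G_U$, and so $x$ is boundedly close to $G_U$. The same holds for $V$. In the remaining case Lemma~\ref{lem:disjoint} gives disjoint domains $W,W'$, the first carried only by $U$ and the second only by $V$. A domain is filled by the curves it contains, so $W$ contains a curve not carried by $V$, and $W'$ contains one not carried by $U$. This is the first alternative, which we have excluded.
\end{proof}

The full strength of Theorem~\ref{thm:complex} gives subgroups which need not be amalgams of the given ones. When all $U_i$ are annuli, the next result recovers the undistorted right-angled Artin groups generated by powers of twists \cite{Kob,Run}.

\begin{thm}\label{thm:graphprod}
Let $U_1,\dots,U_n$ be subsurfaces, no two of which carry a common curve. Suppose that, for $i\ne j$, either $U_i$ and $U_j$ are disjoint, or every curve carried by $U_i$ crosses every curve carried by $U_j$. Then there are finite-index subgroups $K_i\le G_{U_i}$ which generate their graph product over the disjointness graph of the $U_i$, and this subgroup is undistorted.
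\end{thm}
\begin{proof}
Let $A_i$ be the intersection of $G_{U_i}$ with a torsion-free finite-index subgroup of $G$. For each clique $\sigma$ of the disjointness graph, including the empty one, let $A_\sigma$ be generated by the $A_i$ with $i\in\sigma$. It has finite index in $G_{U_\sigma}$, where $U_\sigma=\bigsqcup_{i\in\sigma}U_i$.

Let $g=\prod_{i\in\sigma}a_i$ with $a_i\in A_i$. If $a_i\ne1$, then by the Nielsen--Thurston classification $\langle a_i\rangle$ has unbounded projection to some domain. This domain is carried by $U_i$ and by no other $U_j$, so $\langle g\rangle$ also has unbounded projection to it. By \ref{S1}, it follows that $A_\sigma$ is the direct product of its factors, and that $A_\sigma\cap A_\tau=A_{\sigma\cap\tau}$.

The union of the $A_\sigma$ is HQC, by the argument for Theorem~\ref{D}. Indeed, each large domain of a point $x$ is carried by exactly one $U_i$. By Lemma~\ref{lem:disjoint} the indices which occur form a clique $\sigma$, and $x$ is boundedly close to $G_{U_\sigma}$.

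Let $N$ be given by Theorem~\ref{thm:complex}. Using \ref{S3}, choose finite-index subgroups $K_i\le A_i$ containing no non-trivial coordinate of any element of length at most $N$ in any $A_\sigma$. Set $K_\sigma=\prod_{i\in\sigma}K_i$. Suppose that $\tau,\tau'\subseteq\sigma$, $k\in K_\sigma$, and $d(kA_\tau,A_{\tau'})\le N$. The coordinates of $k$ outside $\tau\cup\tau'$ are those of an element of length at most $N$, so they are trivial, and $k\in K_{\tau'}K_\tau$. Hence the system is $N$-deep. Its colimit is the graph product.
\end{proof}

\subsection{Why not hierarchically quasiconvex?}
We finish by showing that the drift allowed in Theorem~\ref{A}(2) is unavoidable in mapping class groups. The mechanism is the positivity of fractional Dehn twist coefficients.

\begin{lem}\label{lem:drift}
Let $\alpha_1,\dots,\alpha_k$ be curves filling a connected non-annular subsurface $F$, and let $\gamma$ be an essential boundary curve of $F$. If an HQC subgroup $H$ contains a non-trivial power of each $T_{\alpha_i}$, then it contains a non-trivial power of $T_\gamma$.
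\end{lem}
\begin{proof}
The subgroup $H$ contains some $g=T_{\alpha_1}^{n_1}\cdots T_{\alpha_k}^{n_k}$ with all $n_i>0$. By Lemma~\ref{lem:support}, it suffices to show that $\langle g\rangle$ has unbounded projection to the annulus about $\gamma$. We may assume that $\bigcup\alpha_i$ is connected and that no $\alpha_i$ is peripheral in $F$.

Realise all curves as geodesics in a hyperbolic metric, and fix a lift $\widetilde\gamma\subset\mathbb H^2$. Its endpoints cut the circle at infinity into two open arcs $I_+$ and $I_-$, where $I_+$ is on a side on which $\gamma$ bounds $F$. Lift each twist so that it fixes $\widetilde\gamma$ pointwise. The lifts preserve $I_\pm$ and commute with the deck translation along $\widetilde\gamma$. They all move every point of the circle weakly in the same direction. Moreover, the lift of $T_{\alpha_i}$ strictly moves each point which is separated from $\widetilde\gamma$ by a lift of $\alpha_i$ (see \cite{SW}).

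The region between $\gamma$ and $\bigcup\alpha_i$ is an annulus. So every ray from $\widetilde\gamma$ to a point of $I_+$ crosses a lift of some $\alpha_i$, and the lift of $g$ has no fixed point in $I_+$. Its translation number on $I_+$, relative to the deck translation, is therefore non-zero. On $I_-$ the translation number is zero or has the opposite sign. Hence an arc crossing the annular cover meets its image under $g^m$ a number of times which grows linearly in $m$.
\end{proof}

For example, let $\alpha,\beta$ cross without filling $S$. For large $n$, the group $\langle T_\alpha^n,T_\beta^n\rangle$ is free of rank two and undistorted, by Theorem~\ref{thm:graphprod}. It has trivial centre, so by Lemma~\ref{lem:drift} it is not HQC.

\begin{proof}[Proof of Theorem~\ref{E}]
A curve $\gamma$ is \emph{uniquely determined} by a set of curves $\mathcal B$ if it is the only curve which is disjoint and distinct from every element of $\mathcal B$. By a theorem of Hern\'andez Hern\'andez \cite{Her}, there is a finite set $\mathcal X$ of curves from which every curve is obtained by repeatedly adjoining uniquely determined curves. Let $H$ be HQC and contain a non-trivial power of $T_\alpha$ for each $\alpha\in\mathcal X$.

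If $\gamma$ is uniquely determined by a finite set $\mathcal B$, then it is a boundary curve of the subsurface filled by $\mathcal B$. Otherwise it would be non-peripheral in a complementary component, which would contain further curves. Since $\gamma\notin\mathcal B$, it bounds a non-annular component. By Lemma~\ref{lem:drift} and induction, $H$ contains a non-trivial power of every Dehn twist.

For an annulus $W$, the set $\pi_W(H)$ is then unbounded in both directions of the quasiline $\C W$. It is uniformly quasiconvex, so it is uniformly coarsely dense. By \ref{S2}, there are also only finitely many $H$-orbits of curves. So every curve $\gamma$ in a non-annular domain $W$ is $h\gamma_0$, with $h\in H$ and $\gamma_0$ in a fixed finite set, and $\pi_W(h)$ is uniformly close to $\gamma$. Thus every projection of $H$ is uniformly coarsely dense. As $H$ is HQC, it is coarsely dense in $G$, and so it has finite index.
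\end{proof}

\end{document}
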